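\documentclass[pra,onecolumn,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sN}{\mathsf N}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}
\title{Universal state engineering and tomography of the quantum Rabi model\\ at every coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A qubit and a cavity mode in the ultrastrong coupling regime cannot be separated at will, which makes their joint states hard to prepare and to measure. A weakly coupled ancillary qubit can address individual polariton transitions, provided that they are spectrally isolated. However, isolation is lost at high energy and can also fail between low levels. Here, we prove that gates on the ancilla alone give universal control of the quantum Rabi model, in polynomial time, for all nonzero values of its parameters. Any unitary on the lowest $N$ levels can be implemented with error $\epsilon$ in a time $O(N^{12}/\epsilon^3)$, and any state of these levels can be prepared in a time $O(N^{8}/\epsilon^3)$. The error includes counter-rotating terms and leakage to all higher levels. The same operations allow for tomography with the smallest number of copies, up to a constant factor, that single-copy measurements permit.
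\end{abstract}

\maketitle

\section{Introduction}

The quantum Rabi model (QRM) describes a two-level system coupled to one mode of a resonator~\cite{Braak}. Superconducting circuits now realize it with couplings comparable to the mode frequency, the ultrastrong coupling (USC) regime, and with still larger ones~\cite{Niemczyk,Yoshihara,Review}. The eigenstates are then entangled polaritons. Since the coupling cannot usually be switched off, the standard methods of cavity quantum electrodynamics for writing and reading quantum states do not apply.

Felicetti \emph{et al.}~\cite{Felicetti} proposed to overcome this difficulty with an ancillary qubit, tuned into resonance with one polariton transition at a time. Ancillas have also been studied as probes of related systems~\cite{Lolli,Andersen}. The protocol of Ref.~\cite{Felicetti} assumes that the required transitions are allowed and isolated, and it comes without an error bound. On the mathematical side, Boscain \emph{et al.}~\cite{Boscain} proved that the QRM with a driven cavity is approximately controllable for almost every coupling strength, with no bound on the control time. Universal and constructive schemes exist for the Jaynes-Cummings model~\cite{LawEberly,Mischuck,Keyl,Huang}, but they rely on its solvable two-level blocks and on a controllable interaction. To our knowledge, universal control of the QRM has been established neither for all parameters nor in polynomial time.

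Here, we establish both, using only an ancillary qubit. Our protocol takes advantage of the nearly harmonic upper spectrum, where selective addressing is hardest. A single frequency sweep moves all high levels by one step, so that any pair of neighboring amplitudes can be carried to the bottom of the spectrum. There, parity conservation and the uniqueness of the ground state guarantee a complete set of gates, whatever resonances are present. We then apply these operations to state engineering and tomography. We also remove the exceptional couplings from the theorem of Ref.~\cite{Boscain}.

\section{The Rabi system and its ancilla}

We set $\hbar$ and the cavity frequency to one, and consider the Hamiltonians of Ref.~\cite{Felicetti},
\begin{equation}\label{H}
H_S=a^\dagger a+\frac{\omega}{2}\sigma_z+g\sigma_xX,\qquad
H=H_S+\frac{\omega_a}{2}\tau_z+g_a\tau_xX .
\end{equation}
Here, $X=a+a^\dagger$, the Pauli operators $\tau_{x,y,z}$ act on the ancilla, and $\tau_+=\ket\up\bra\dn$. All parameters are fixed and known. A \emph{control sequence} is an evolution under $H$ interrupted by finitely many instantaneous gates on the ancilla.

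The QRM conserves the parity $\Pi_S=-\sigma_ze^{i\pi a^\dagger a}$, while $X$ only connects states of opposite parity. We label the levels by $j=(n,r)$, with $n\ge0$ and $r=\pm1$, where $\psi_j$ is the $n$th eigenstate of parity $r(-1)^n$. Its energy is $E_j$, we write $n_j$ for its first index, and $X_{lj}=\bra{\psi_l}X\ket{\psi_j}$. For all $g,\omega>0$, the model has four properties (see Sec.~\ref{S1}).
\begin{itemize}
\item[(P1)] $E_{n,r}=n-g^2+o(1)$ as $n\to\infty$, and levels of equal parity are separated by at least some $\gamma>0$.
\item[(P2)] With suitable phases, $\|X\psi_{n,r}-\sqrt n\,(\psi_{n-1,r}+\psi_{n+1,r})\|=o(\sqrt n)$.
\item[(P3)] The ground state $\psi_0$ is nondegenerate.
\item[(P4)] Any two levels are joined by a path of nonzero elements $X_{lj}$.
\end{itemize}
By (P1), the Bohr frequencies $E_l-E_j$ accumulate only at the integers. By (P2), infinitely many transitions of growing strength do crowd around the cavity frequency. Exact coincidences occur as well, for instance at the parameters for which two energies are doubly degenerate~\cite{Kumar}. Hence, transitions cannot be assumed to be isolated.

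Let $\cK_N$ be the span of the states $\ket{s}\ket{\psi_j}$ with $s=\up,\dn$ and $n_j<N$, and let $P_N$ project onto it. This space contains the $N$ lowest levels of each parity. Our main result is the following.

\medskip\noindent\textbf{Theorem.} \emph{For all $g,\omega>0$ there is a constant $C$, depending only on $g$ and $\omega$, with the following property. Let $g_a>0$, $\omega_a\in\mathbb R$, $N\ge1$ and $0<\epsilon\le\min(g_a,1)$. For every unitary $\mathcal U$ on $\cK_N$, there are a phase $\varphi$ and a control sequence, with propagator $U$ and duration $T$, such that}
\begin{equation}\label{main}
\|(e^{i\varphi}U-\mathcal U)P_N\|\le\epsilon,\qquad T\le C\,N^{12}/\epsilon^{3}.
\end{equation}
\emph{Any unit vector of $\cK_N$ can be mapped to any other, with error $\epsilon$, in a time $T\le CN^8/\epsilon^3$. For fixed parameters, the number of ancilla gates is polynomial in $N$ and $1/\epsilon$.}
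\medskip

The range of parameters cannot be enlarged. If $g_a=0$ the ancilla is decoupled, if $g=0$ then $\sigma_z$ is conserved, and if $\omega=0$ then $\sigma_x$ is conserved.

\section{Real-time dynamics and shift protocol}

Let us now describe the operations behind the theorem. Echo pulses on the ancilla~\cite{Viola} allow us to emulate
\begin{equation}\label{Heff}
H_{\rm eff}(t)=H_S+\frac{\Omega(t)}{2}\tau_z+\big[\tau_+\big(\mu(t)X+u(t)\big)+{\rm H.c.}\big],\qquad |\mu(t)|\le g_a ,
\end{equation}
with complex $\mu$ and $u$ (see Sec.~\ref{S2}). It is convenient to arrange the basis states along an infinite line,
\begin{equation}\label{line}
\ket{k,r}=\ket\dn\ket{\psi_{k,r}}\quad(k\ge0),\qquad
\ket{k,r}=\ket\up\ket{\psi_{-k-1,r}}\quad(k<0).
\end{equation}
The space $\cK_N$ is the segment $-N\le k<N$, and the gate $\tau_x$ is the reflection $k\to-k-1$.

Firstly, we sweep $\Omega$ slowly across a narrow window around the cavity frequency. Adiabatic passage is known to drive all sideband transitions of a harmonic oscillator at once~\cite{Cirac,Um}, and chirped pulses can permute the levels of a finite ladder~\cite{Leghtas}. In the QRM, parity ensures that each state meets at most one partner within the window. The sweep therefore exchanges disjoint pairs of states, and it acts as $k\to-k$ for all $|k|\ge n_0$. The threshold $n_0\ge2$ depends only on $g$ and $\omega$.

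Secondly, we hold $\Omega$ away from all Bohr frequencies and apply a weak drive. The ancilla shifts the levels by an amount that grows with $n$. As in number-selective cavity gates~\cite{Krastanov}, this separates a given transition from all but finitely many others. Some transitions may remain exactly degenerate. Nevertheless, we show in Sec.~\ref{S3} that a fixed number of such pulses implements any special unitary on $\cK_{n_0}$, while all other states only acquire known phases. We call this operation a \emph{low-energy gate}.

Thirdly, we combine the two operations. A low-energy gate corrects the permutation made by the sweep on $|k|<n_0$, so that $k\to-k$ holds everywhere. Composing this reflection with $\tau_x$, in either order, gives the shifts
\begin{equation}\label{shift}
\ket{k,r}\ \longrightarrow\ \ket{k\pm1,r},
\end{equation}
up to known phases. The register can thus be moved past a fixed processing site, in the manner of Ref.~\cite{Lloyd}.

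\section{State engineering and tomography}

Every unitary on $\cK_N$ is, up to a phase, a product of $O(N^2)$ rotations between neighboring basis states~\cite{Reck}. For each rotation, we shift the relevant pair to $k\in\{0,1\}$ and apply a low-energy gate. The accumulated phases do not depend on the chosen rotations, so they can be compensated in advance. This gives the theorem (see Sec.~\ref{S4}). In particular, $O(N)$ steps turn $\ket\dn\ket{\psi_0}$ into $\ket\dn\ket\psi$, for any superposition $\psi$ of the $N$ lowest levels of each parity.

Let us now consider an unknown state $\rho$ of these $d=2N$ levels. For each copy, we draw a Haar-random basis $\{v_i\}$. The unitaries
\begin{equation}\label{bits}
\mathcal U_b=\sum_i\tau_x^{\,i_b}\otimes\ket{v_i}\bra{v_i},\qquad b=1,\dots,\lceil\log_2d\rceil,
\end{equation}
where $i_b$ is the $b$th binary digit of $i$, write the index $i$ onto the ancilla one bit at a time. Measuring and resetting the ancilla after each of them performs the measurement in the basis $\{v_i\}$. In this way, $\rho$ is reconstructed with trace-norm error $\epsilon$, with probability at least $4/5$, from
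\begin{equation}\label{copies}
n_c=\lceil20\,d^3/\epsilon^2\rceil
\end{equation}
copies and in polynomial time (see Sec.~\ref{S5}). The estimator is the standard one of Ref.~\cite{Guta}. What is new is that it can be realized through the ancilla. Any strategy that measures one copy at a time, even adaptively, needs of the order of $d^3/\epsilon^2$ copies~\cite{Chen}. Nonadaptive schemes that extract one bit per copy, such as that of Ref.~\cite{Felicetti}, need at least of the order of $d^4/\epsilon^2$~\cite{Lowe}.

Notice that fast gates are only required for the time bound. For any $\kappa\neq0$, however small, switching among $H$, $H+\kappa\tau_z$ and $H+\kappa\tau_x$ approximates any unitary on any finite set of vectors, up to a global phase. The same holds without an ancilla when switching between $H_S$ and $H_S+\kappa X$. Both statements are valid for all $g,\omega>0$ (see Sec.~\ref{S6}). The second one extends the result of Ref.~\cite{Boscain} to every nonzero coupling.

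\section{Discussion}

We have shown that one weakly coupled ancilla gives complete control of the QRM, from the Jaynes-Cummings limit to deep strong coupling and including all level crossings. The duration grows polynomially with the number of levels and with the inverse error. No isolation of transitions and no truncation of the Hilbert space is assumed.

The result concerns a closed system with ideal gates and measurements. The constant $C$ is finite for each $(g,\omega)$, but we have not evaluated it and do not claim that it is uniform. The exponents are too large to describe a practical experiment, and we do not expect them to be optimal. Some polynomial cost is unavoidable, since ancilla gates commute with $H_S$ and $|d\langle H_S\rangle/dt|\le g_a|\langle a^\dagger-a\rangle|$. Reaching level $N$ therefore takes a time at least of the order of $\sqrt N/g_a$. Closing this gap and including dissipation remain open problems.

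\section*{SUPPLEMENTAL MATERIAL}

Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $g$, $\omega$ and on choices fixed by them. Each elementary operation is designed to have error $O(\eta)$ on $\cK_\Lambda$, where $\eta\le1$ and $\Lambda$ exceeds a constant of this kind.

\section{Spectral properties of the Rabi model}\label{S1}

\subsection{Proof of (P1)--(P4)}

The eigenvalue asymptotics are known~\cite{Tur,Boutet}. We include a short argument because we also need the eigenvectors. Let $b=a+g\sigma_x$, so that $[b,b^\dagger]=1$ and
\begin{equation}
H_S=H_0+R,\qquad H_0=b^\dagger b-g^2,\qquad R=\omega\sigma_z/2 .
\end{equation}
The kernel of $b$ is spanned by two vectors $\phi_{0,r}$ of parity $r$. The vectors $\phi_{n,r}=b^{\dagger n}\phi_{0,r}/\sqrt{n!}$ have parity $r(-1)^n$ and form an eigenbasis of $H_0$. The element of $\sigma_z$ between indices $n$ and $n+q$ is bounded in modulus by
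\begin{equation}
|\bra{n+q}e^{2g(a^\dagger-a)}\ket n|=\sqrt{\frac{n!}{(n+q)!}}\,(2g)^qe^{-2g^2}|L_n^{(q)}(4g^2)| .
\end{equation}
For fixed $q\ge0$ this tends to zero, since $L_n^{(q)}(x)=O(n^{q/2-1/4})$ for fixed $x>0$~\cite{Szego}.

We work in one parity sector and set $Z_n=(1+|H_0+g^2-n|)^{-1/2}$. Then $\|Z_nRZ_n\|\to0$. Indeed, the block of indices within a distance $L$ of $n$ tends to zero, and the rest has norm $O(L^{-1/2})$. On a circle $|z-n+g^2|=\varrho\le1/2$, we have $(H_0-z)^{-1}=Z_nM(z)Z_n$ with $\|M(z)\|\le C/\varrho$. For large $n$ and all $t\in[0,1]$, it follows that
\begin{equation}
(H_0+tR-z)^{-1}=Z_nM\,(1+tZ_nRZ_nM)^{-1}Z_n
\end{equation}
exists and differs from $(H_0-z)^{-1}$ by $o(1)$ in norm. The $n$th eigenvalue, which is continuous in $t$, thus stays inside the circle. Since $\varrho$ is arbitrary, $E_{n,r}=n-g^2+o(1)$. Integrating the resolvent around the circle shows that $\xi=\psi_{n,r}-\phi_{n,r}\to0$ for suitable phases.

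In each sector, $H_S$ is a Jacobi matrix with nonzero off-diagonal entries $g\sqrt n$, so its eigenvalues are simple. Their spacings tend to one, which proves (P1).

The vector $(b^\dagger b-n)\xi=(E_{n,r}+g^2-n-R)\psi_{n,r}$ is bounded. Hence $\|b\xi\|^2\le n\|\xi\|^2+C\|\xi\|=o(n)$, and likewise for $b^\dagger\xi$. Since $X=b+b^\dagger-2g\sigma_x$, the action of $b$ and $b^\dagger$ on $\phi_{n,r}$ gives (P2). Property (P3) is the theorem of Ref.~\cite{Hirokawa}.

For (P4), let $F$ project onto a connected component of the levels. It preserves the smooth vectors of $H_S$, and on these it commutes with $H_S$ and $X$. The identities
\begin{equation}
[H_S,X]=a^\dagger-a,\qquad[H_S,a^\dagger-a]=X+2g\sigma_x,\qquad[H_S,\sigma_x]=i\omega\sigma_y
\end{equation}
show that $F$ commutes with $a$, $a^\dagger$, $\sigma_x$ and $\sigma_y$. It is therefore a scalar on $\ker a$, and the same scalar on all Fock states. Thus $F=1$.

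\subsection{Bounds on unbounded operators}

Let $\sN\ge1$ be $H_S$ plus a constant. We say that $M$ has \emph{order} $q$ if
\begin{equation}
\|\sN^{\ell/2}M\psi\|\le C_\ell\|\sN^{(\ell+q)/2}\psi\|\qquad\text{for all integers }\ell\ge0 .
\end{equation}
Orders add under multiplication, and $\|MP_\Lambda\|\le C\Lambda^{q/2}$. The difference $\sN^\ell-(a^\dagger a+1)^\ell$ is a polynomial of degree at most $2\ell-1$ in $a$ and $a^\dagger$. The two operators therefore define equivalent norms, and $X$ has order one.

Let $H_\Omega=H_S+\Omega\tau_z/2$, which commutes with $\sN$. For integrable $f$, the filter
\begin{equation}\label{filter}
M\ \longmapsto\ \int ds\,f(s)\,e^{isH_\Omega}Me^{-isH_\Omega}
\end{equation}
preserves the order. It multiplies each matrix element by $\hat f(x)=\int ds\,f(s)e^{isx}$, where $x$ is the corresponding energy difference. We use two choices: a smooth compactly supported function $\hat f=\beta$, and $\hat f(x)=[1-\beta(x)]/x$ with $\beta=1$ near zero. In both cases $\hat f$ and its derivatives are square integrable, so $(1+|s|)f(s)$ is integrable. Hence the derivative of Eq.~\eqref{filter} with respect to $\Omega$ preserves the order too.

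Finally, for any trial solution $\Psi(t)$, Duhamel's formula gives
\begin{equation}\label{duhamel}
\|U_{\rm eff}(T)\Psi(0)-\Psi(T)\|\le\int_0^Tdt\,\|(H_{\rm eff}-i\partial_t)\Psi\| ,
\end{equation}
where $U_{\rm eff}$ is the propagator of Eq.~\eqref{Heff}. This way of bounding rotating-wave errors is in the spirit of Ref.~\cite{Burgarth}.

\section{Derivation of the effective operations}\label{S2}

\subsection{Emulation by ancilla gates}

Rotating the ancilla about $z$ before and after a free evolution replaces $H$ by $H_\phi$, in which the coupling is $g_a(e^{i\phi}\tau_++{\rm H.c.})X$. Any $|\mu|\le g_a$ can be written as $g_a(e^{i\phi_1}+e^{i\phi_2})/2$. In a step of length $\Delta t$, we evolve under $H_{\phi_1}$ and $H_{\phi_2}$ for $\Delta t/2$ each. One more gate supplies the terms of Eq.~\eqref{Heff} that act on the ancilla alone.

All the controls used below have uniformly bounded values and Lipschitz constants. In this paragraph, $C$ may also depend on $g_a$ and $\omega_a$. By Taylor's formula, one step has error at most $C\Delta t^2\sup\|(a^\dagger a+1)^2\Psi\|$, evaluated along the evolution under $H_{\rm eff}$. The moment $m_4=\langle(a^\dagger a+1)^4\rangle$ obeys $\dot m_4\le Cm_4^{7/8}$, because the relevant commutator has degree seven. For initial states in $\cK_\Lambda$, the total error is therefore at most $C\Delta t\,T(\sqrt\Lambda+T)^4$. It falls below $\eta$ with a number of gates polynomial in $T$, $\Lambda$ and $1/\eta$, and the duration $T$ is unchanged.

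\subsection{Frequency sweep}

Choose $I=[1-w,1+w]$ with $0<2w<\gamma\le1$, such that its endpoints are not Bohr frequencies. They are then at a distance $\gamma'>0$ from all Bohr frequencies. We define
\begin{equation}
A_I=\sum_{E_j-E_l\in I}X_{lj}\ket{\psi_l}\bra{\psi_j},\qquad V=\tau_xX,\qquad V_0=\tau_+A_I+{\rm H.c.}
\end{equation}
By parity and (P1), $A_I$ has at most one nonzero entry in each row and in each column. Thus $H_\Omega+\mu V_0$ splits into blocks of size one and two. By (P1) and (P2), the blocks with large indices are the pairs $\ket{\pm k,r}$, and these cover all $|k|\ge n_0$ for some $n_0\ge2$. Only finitely many other blocks exist. The coupling $x=|X_{lj}|$ of every two-level block that meets $\cK_\Lambda$ therefore satisfies $c\le x\le C\sqrt\Lambda$.

We take $u=0$ and a constant $\mu>0$, and we sweep $\Omega$ across $I$. Both $V_0$ and $V-V_0$ have order one, by Eq.~\eqref{filter}. The latter only connects states whose energies under $H_\Omega$ differ by at least $\gamma'$. Hence there is an operator $S(\Omega)$ with $[H_\Omega,S]=V_0-V$, such that $S$ and $\partial_\Omega S$ have order one. Let $\Psi_0(t)$ evolve under $H_\Omega+\mu V_0$ from a unit vector of $\cK_\Lambda$. It stays in $\cK_{\Lambda+C}$, and
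\begin{equation}
(H_{\rm eff}-i\partial_t)(1+\mu S)\Psi_0=\big[\mu^2(VS-SV_0)-i\mu\dot\Omega\,\partial_\Omega S\big]\Psi_0 .
\end{equation}
By Eq.~\eqref{duhamel}, the true state differs from $\Psi_0(T)$ by at most $C(\mu\sqrt\Lambda+\mu^2\Lambda T)$.

At most $4\Lambda$ two-level blocks meet $\cK_\Lambda$. Denote their resonance frequencies by $\nu_i$. Following the idea of local adiabatic evolution~\cite{Roland}, we slow down near each of them,
\begin{equation}
\dot\Omega=\eta\varrho^2,\qquad\varrho=\mu+\min_i|\Omega-\nu_i|,\qquad T\le\frac{8\Lambda}{\eta\mu}.
\end{equation}
Consider one block, with detuning $\delta=\Omega-\nu_i$, gap $\mathcal E=(\delta^2+4\mu^2x^2)^{1/2}$ and mixing angle given by $\cot\theta=\delta/(2\mu x)$. The amplitudes in its instantaneous eigenbasis obey $\dot c_\pm=\pm\frac12\dot\theta\,e^{\pm i\int\mathcal Edt}c_\mp$. One integration by parts bounds their change by
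\begin{equation}\label{adiab}
C\Big(\sup|\alpha|+\int|d\alpha|+\int|\alpha|\,|d\theta|\Big),\qquad|\alpha|=\frac{|\dot\theta|}{\mathcal E}=\frac{2\eta\mu x\varrho^2}{\mathcal E^3}.
\end{equation}
We have $\varrho\le C\mathcal E$, and both $\varrho$ and $\mathcal E$ are 1-Lipschitz in $\Omega$. Hence $|\alpha|\le C\eta$ and $|d\alpha|\le C\eta|d\theta|$. Since $\theta$ varies by at most $\pi$, the bound~\eqref{adiab} is at most $C\eta$.

At the two ends of the sweep, $\delta$ has opposite signs and $|\delta|\ge\gamma'$. The eigenvectors are then within $C\mu\sqrt\Lambda$ of the two basis states, in exchanged order. With $\mu=\eta^2/\Lambda^2$, the sweep therefore exchanges the states of every two-level block and fixes the other states, up to known phases, with
\begin{equation}\label{sweepcost}
\text{error on }\cK_\Lambda\le C\eta,\qquad T\le8\Lambda^3/\eta^3 .
\end{equation}

\subsection{Selective pulses}

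We now fix $\Omega\in(1,2)$ different from all Bohr frequencies, and hence at a positive distance from them. Within each sector of the total parity $\tau_z\Pi_S$, the eigenvalues of $H_\Omega$ are simple and uniformly separated. For an operator $M$ that conserves total parity, Eq.~\eqref{filter} then provides its diagonal part $\overline M$ and a solution $\Gamma M$ of $[H_\Omega,\Gamma M]=\overline M-M$. Both have the order of $M$. Define
\begin{equation}
S_1=\Gamma V,\qquad D=\overline{VS_1},\qquad S_2=\Gamma(VS_1),\qquad S_3=\Gamma(VS_2-S_1D),
\end{equation}
so that $S_q$ has order $q$ and $D$ has order two. The operators $V$ and $VS_2-S_1D$ flip the ancilla and have no diagonal part. With $W=1+\mu S_1+\mu^2S_2+\mu^3S_3$ and $H_d=H_\Omega+\mu^2D$, we obtain
\begin{equation}\label{dress}
(H_\Omega+\mu V)W-WH_d=\mu^4(VS_3-S_2D)-\mu^5S_3D .
\end{equation}
By (P1) and (P2), the entries of $D$, with $s=\pm1$ the value of $\tau_z$, are
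\begin{equation}\label{D}
D_{s,j}=\sum_l\frac{|X_{lj}|^2}{s\Omega-E_l+E_j}=s\,\frac{2\Omega}{\Omega^2-1}\,n_j+o(n_j).
\end{equation}

Let $B$ be either $\tau_+X$ or $\tau_+$. To each nonzero entry of $B$, from $\ket\dn\ket{\psi_j}$ to $\ket\up\ket{\psi_l}$, we assign the \emph{label}
\begin{equation}
(\nu,\chi)=(E_l-E_j,\ D_{\up,l}-D_{\dn,j}).
\end{equation}
Let $B_*$ be the part of $B$ with a given label $(\nu_*,\chi_*)$. By Eq.~\eqref{D}, $\chi$ grows linearly with $m=1+n_j+n_l$, so $B_*$ has finitely many entries. We take $\Lambda$ large enough that they lie in $\cK_\Lambda$. We claim that, for bounded $z\in\mathbb C$, one pulse implements
\begin{equation}\label{pulse}
e^{-iTH_d}\exp[-i(zB_*+\bar zB_*^\dagger)],\qquad\text{error on }\cK_\Lambda\le C\eta,\qquad T=\Lambda^4/\eta^3,
\end{equation}
with $\mu$ independent of $z$. Constants may here depend on the label and on the bound on $z$. Both will be fixed by $g$ and $\omega$ in Sec.~\ref{S3}.

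We use the following Hamiltonian of the form~\eqref{Heff},
\begin{equation}
H_{\rm eff}=H_\Omega+\mu V+h(t),\qquad h(t)=\frac zT\,e^{-i(\Omega+\nu_*+\mu^2\chi_*)t}B+{\rm H.c.}
\end{equation}
In $\tilde h=e^{itH_d}he^{-itH_d}$, each entry oscillates with the detuning $\pm\delta$, where
\begin{equation}
\delta=\nu-\nu_*+\mu^2(\chi-\chi_*).
\end{equation}
We choose $\mu^2\in[\zeta,2\zeta]$, with $\zeta=\eta^2/\Lambda^3$, so as to keep the unwanted detunings away from zero. Breaking resonances by a static perturbation is a familiar device~\cite{Boscain,Liang}, and we need a quantitative version of it. Only entries with $\min(n_j,n_l)<\Lambda$ matter.

Call an entry \emph{far} if $|n_j-n_l|$ exceeds a large constant. Far entries have $|\delta|\ge1$, since $|\nu-\nu_*|\ge|n_j-n_l|-C$, while $\mu^2|\chi-\chi_*|\le1+|n_j-n_l|/2$. The other entries, at most $C\Lambda$ in number, are \emph{near}. Finitely many of them have $\chi=\chi_*$, and for those outside $B_*$ we have $|\delta|\ge c$. The remaining ones satisfy $|\chi-\chi_*|\ge cm$. For each of these, the values of $\mu^2$ with $|\delta|<c'\zeta|\chi-\chi_*|/\Lambda$ form an interval of length $2c'\zeta/\Lambda$. For a small enough constant $c'$, these intervals do not cover $[\zeta,2\zeta]$. We can thus choose $\mu$ such that
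\begin{equation}\label{sep}
|\delta|\ge c\,\zeta m/\Lambda\qquad\text{for all near entries outside }B_* .
\end{equation}

Let $h_*=(zB_*+\bar zB_*^\dagger)/T$. We define $Y(t)$ on $\cK_\Lambda$ by dividing each entry of $\tilde h-h_*$ by $\mp\delta$, so that $i\dot Y=\tilde h-h_*$ on $\cK_\Lambda$. For $1\le q\le5$, we have
\begin{equation}\label{Y}
\|\sN^{q/2}YP_\Lambda\|\le C\Lambda^{(q-1)/2}y,\qquad y=\frac{\Lambda}{\zeta T}=\eta .
\end{equation}
Indeed, the near part of $\sN^{q/2}Y$ has a bounded number of entries per row and per column. By Eq.~\eqref{sep} and $|X_{lj}|\le C\sqrt m$, each is at most $Cm^{(q-1)/2}y$, with $m\le C\Lambda$. The Hilbert-Schmidt norm of the far part is at most that of $\sN^{q/2}\tilde hP_\Lambda$. The latter is at most $C\Lambda^{q/2+1}/T$, which also complies with Eq.~\eqref{Y}.

For a unit vector $\psi\in\cK_\Lambda$, we set $\Xi=e^{-itH_d}(1+Y)e^{-ith_*}\psi$ and use the trial solution $W\Xi$. Then
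\begin{align}
(H_{\rm eff}-i\partial_t)W\Xi={}&\big[(H_\Omega+\mu V)W-WH_d\big]\Xi+[h,W-1]\,\Xi\nonumber\\
&+We^{-itH_d}(\tilde hY-Yh_*)e^{-ith_*}\psi .
\end{align}
Equation~\eqref{Y} gives $\|\sN^{q/2}\Xi\|\le C\Lambda^{q/2}$. Using Eq.~\eqref{dress} and $\mu\sqrt\Lambda\le1$, the three terms have norms at most $C\mu^4\Lambda^2$, $C\mu\Lambda/T$ and $Cy/T$. Dropping $W-1$ and $Y$ at the initial and final times costs $C(\mu\sqrt\Lambda+y)$. By Eq.~\eqref{duhamel}, the total error is at most
\begin{equation}
C(\mu^4\Lambda^2T+\mu\Lambda+y)\le C\eta ,
\end{equation}
which proves Eq.~\eqref{pulse}.

\section{Generation of the low-energy gates}\label{S3}

Let $\mathfrak g$ be the real Lie algebra generated by all the operators $i(zB_*+\bar zB_*^\dagger)$, for both choices of $B$. Its elements are matrices with finitely many nonzero entries. We show that it contains every traceless anti-Hermitian matrix of this kind. It is known that control through a qubit leads to a Jordan algebra~\cite{Kato}. Our task is to show that, for the QRM, this algebra is always the full one.

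\subsection{The algebra seen by the ancilla}

For $B=\tau_+$, the components are $B_*=\tau_+Q$, where the $Q$ are diagonal projectors of finite rank that sum to the identity. Thus $i\tau_{x,y,z}Q\in\mathfrak g$. By summing enough of the $Q$ to cover the support of a given element, we see that $\mathfrak g$ is invariant under all rotations of the ancilla. Let $J$ be the space of Hermitian $K$ with $i\tau_{x,y,z}K\in\mathfrak g$. Averaging over Pauli conjugations with signs shows that the coefficients of $i\tau_x$, $i\tau_y$ and $i\tau_z$ in any element of $\mathfrak g$ belong to $J$. Moreover,
\begin{equation}
[i\tau_xK,i\tau_yL]=-i\tau_z\{K,L\}.
\end{equation}
Hence $\cJ=J+iJ$ is closed under adjoints and anticommutators.

The space $\cJ$ contains the $Q$. It also contains the operators $A$ defined by $B_*=\tau_+A$ for $B=\tau_+X$. Every nonzero $X_{lj}$ is an entry of one such $A$. Each $A$ reverses parity and changes the energy by a definite amount. By (P1), it is \emph{monomial}, meaning that it has at most one nonzero entry per row and per column. Products and submatrices of monomial matrices are monomial, and $M^\dagger M$ is diagonal for any monomial $M$.

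The diagonal elements of $J$ are closed under multiplication. We put two levels in the same \emph{class} if all these elements take equal values on them. Each class lies within one $Q$, so it is finite and its projector $F$ belongs to $J$. We use the same symbol for a class and its projector.

For distinct classes $F$ and $F'$, the operator
\begin{equation}
\hat A=\{F,\{F',A\}\}=FAF'+F'AF
\end{equation}
belongs to $\cJ$. The diagonal element $\{\hat A,\hat A^\dagger\}$ is constant on $F'$. Consequently, if $X$ joins one level of $F'$ to $F$, it joins every level of $F'$ to $F$.

\subsection{Closure under products}

Take $K,L\in\cJ$ and a class $F_0$. There are infinitely many classes and the spectrum is discrete. We can therefore choose a class $F_\ell$ that lies entirely above $F_0$ in energy and is disjoint from the supports of $K$ and $L$. By (P4), there is a path of distinct classes $F_0,F_1,\dots,F_\ell$. By the previous paragraph, it can be followed by levels $j_i\in F_i$ with $X_{j_ij_{i-1}}\ne0$. Let $A_i$ contain this entry, and form $\hat A_i$ with the classes $F_i$ and $F_{i-1}$. Since the classes are distinct, the iterated anticommutator of $\hat A_1,\dots,\hat A_\ell$ equals
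\begin{equation}
F_\ell A_\ell F_{\ell-1}\cdots F_1A_1F_0+F_0A_1F_1\cdots F_{\ell-1}A_\ell F_\ell .
\end{equation}
Both terms raise the energy by $E_{j_\ell}-E_{j_0}>0$. The second one maps $F_\ell$ into $F_0$, so it vanishes. The first one, which we call $M$, is thus a nonzero monomial element of $\cJ$. As $\{M,M^\dagger\}$ is constant on $F_0$, we have $M^\dagger M=\lambda F_0$ with $\lambda>0$.

Since $KM=LM=0$, we find
\begin{equation}
\{M,K\}=MK,\qquad\{MK,L\}=MKL,\qquad\{M^\dagger,MKL\}=\lambda F_0KL+MKLM^\dagger .
\end{equation}
The anticommutator of the last expression with $F_\ell$ is $2MKLM^\dagger$. Therefore $F_0KL\in\cJ$. Summing over the finitely many classes that meet the support of $K$, we conclude that $KL\in\cJ$.

\subsection{The role of the ground state}

Let $j$ be an excited level. By (P4), there is a path from $j$ to the ground state. The product $v\in\cJ$ of the corresponding operators $A$ is monomial, and it maps $\psi_j$ to a nonzero multiple of $\psi_0$. By (P3), it strictly lowers the energy, so $v\psi_0=0$. The diagonal element $v^\dagger v$ thus separates $j$ from the ground state.

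It follows that the ground state forms a class by itself, and $\ket{\psi_0}\bra{\psi_0}\in\cJ$. Multiplying by $v$ gives $\ket{\psi_0}\bra{\psi_j}\in\cJ$ for all $j$, so $\cJ$ contains all matrix units. The commutators $[i\tau_zK,i\tau_zL]=-[K,L]$ supply the traceless terms that act trivially on the ancilla. This proves the claim about $\mathfrak g$.

\subsection{From generators to gates}

Finitely many of the $B_*$, all supported in some $\cK_{n_1}$, generate a Lie algebra $\mathfrak g'$ containing $\mathfrak{su}(\cK_{n_0})$. The conjugates of these generators by finite products of their exponentials span $\mathfrak g'$. By the inverse function theorem, a fixed finite product of the exponentials, with bounded parameters, covers a neighborhood of the identity in the connected Lie group of $\mathfrak g'$. Every $G\in SU(\cK_{n_0})$ is a fixed power of an element of this neighborhood. Hence
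\begin{equation}
G=\prod_{i}\exp[-i(z_iB_{*i}+\bar z_iB_{*i}^\dagger)],\qquad|z_i|\le C,
\end{equation}
where the finite sequence $B_{*i}$ does not depend on $G$.

We implement each factor by Eq.~\eqref{pulse}. All entries of $B_{*i}$ share one label, so moving a factor $e^{-iTH_d}$ past it only changes the phase of $z_i$. After adjusting these phases, we obtain the low-energy gate
\begin{equation}\label{low}
\Phi_0\,G,\qquad\text{error on }\cK_\Lambda\le C\eta,\qquad T\le C\Lambda^4/\eta^3 .
\end{equation}
Here, $G$ acts as the identity outside $\cK_{n_0}$, and $\Phi_0$ is a known diagonal unitary independent of $G$.

\section{Multi-step process and estimation of its duration}\label{S4}

The sweep maps $k\to-k$ for $|k|\ge n_0$, and so it permutes the states with $|k|<n_0$ among themselves. Any permutation of these states is realized, up to phases, by an element of $SU(\cK_{n_0})$. Thus one sweep, one low-energy gate and one flip $\tau_x$ give either shift of Eq.~\eqref{shift}.

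We order the basis of $\cK_N$ lexicographically in $(k,r)$. Column-by-column elimination writes any element of $SU(\cK_N)$ as a product of $SU(2)$ rotations of neighboring basis states~\cite{Reck}. Their positions follow a fixed pattern of $4N-1$ runs along the line. Before each rotation we shift its two states to $k\in\{0,1\}$, and at the end we undo the net shift. This takes $O(N^2)$ shifts and low-energy gates.

The ideal evolution has the form $M_pG_p\cdots M_1G_1M_0$. The $G_i$ are rotations that we may choose freely. The $M_i$ are translations multiplied by diagonal phases, and by Eq.~\eqref{low} they do not depend on this choice. We can rewrite the product as
\begin{equation}
\Phi\,\tilde G_p\cdots\tilde G_1,\qquad\tilde G_i=(M_{i-1}\cdots M_0)^{-1}G_i\,(M_{i-1}\cdots M_0),
\end{equation}
where $\Phi=M_p\cdots M_0$ is diagonal. Each $\tilde G_i$ is an arbitrary rotation at the prescribed position. We can therefore choose their product to equal $\Phi^{-1}\mathcal U$ on $\cK_N$, up to a global phase.

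Starting from $\cK_N$, the ideal state remains in $\cK_\Lambda$ with $\Lambda=2N+C$. The true propagators are unitary, so the errors of the successive operations, including those of the emulation, at most add up. We take $\eta=c\epsilon/N^2$, which makes the total error at most $\epsilon$. All effective couplings are at most $C\eta\le g_a$, as Eq.~\eqref{Heff} requires. By Eqs.~\eqref{sweepcost} and~\eqref{low},
\begin{equation}
T\le CN^2\Lambda^4/\eta^3\le CN^{12}/\epsilon^3 .
\end{equation}

To map $\psi$ to $\psi'$, two runs suffice. The first collects $\psi$ into an end state of the segment, and the second distributes it into $\Phi^{-1}\psi'$. There are now $O(N)$ operations, so $\eta=c\epsilon/N$ and $T\le CN^8/\epsilon^3$. This completes the proof of the theorem.

\section{Number of copies for tomography}\label{S5}

Let $v$ be the outcome of an ideal measurement of $\rho$ in a Haar-random basis. Then $\mathbb E\ket v\bra v=(\rho+1)/(d+1)$, so $\hat\rho=(d+1)\ket v\bra v-1$ is unbiased, with ${\rm Tr}\,\hat\rho^2=d^2+d-1\le2d^2$. The mean $\bar\rho$ over $n_c$ copies satisfies
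\begin{equation}
\mathbb E\|\bar\rho-\rho\|_1^2\le d\,\mathbb E\|\bar\rho-\rho\|_2^2\le2d^3/n_c .
\end{equation}
With Eq.~\eqref{copies}, Markov's inequality bounds the probability of an error above $\epsilon$ by $1/10$.

We implement each unitary of Eq.~\eqref{bits} with error at most $(10\,n_c\lceil\log_2d\rceil)^{-1}$, which takes polynomial time by the theorem. The ideal states stay in $\cK_N$. Treating each readout as an isometry into a record, the errors again add up. The distribution of the complete record thus changes by at most $1/10$ in total variation, and the success probability is at least $4/5$.

\section{Control with weak static fields}\label{S6}

Let $\mathcal R$ be the closure, in the strong topology of the unitary group, of the propagators that can be reached by switching, with arbitrary global phases. Call a self-adjoint operator $K$ \emph{admissible} if $e^{itK}\in\mathcal R$ for all real $t$. We use standard recurrence and product-formula arguments~\cite{Keyl,ReedSimon}.

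Each of the available Hamiltonians has pure point spectrum. Its evolution therefore returns arbitrarily close to the identity on any finite set of vectors, and it is admissible. Conjugating an admissible operator by the exponential of another preserves admissibility. By Trotter's formula, so does taking a real linear combination that is essentially self-adjoint. This condition holds below by Nelson's analytic vector theorem, since all the operators have degree at most two in $a$ and $a^\dagger$.

With $H$, $H+\kappa\tau_z$ and $H+\kappa\tau_x$, the differences $\tau_z$ and $\tau_x$ are admissible. Hence $\mathcal R$ contains all control sequences. On finitely many vectors, any unitary is approximated by a unitary on some $\cK_N$. The theorem then shows that $\mathcal R$ is the full unitary group.

With $H_S$ and $H_S+\kappa X$, the difference $X$ is admissible. Let $\hat p=i(a^\dagger-a)$. The identities
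\begin{align}
e^{iX}H_Se^{-iX}&=H_S-\hat p+1,&e^{i\hat p}H_Se^{-i\hat p}&=H_S+X+1+2g\sigma_x,\nonumber\\
\sigma_xH_S\sigma_x&=H_S-\omega\sigma_z,&\sigma_zH_S\sigma_z&=H_S-2g\sigma_xX
\end{align}
show in turn that $\hat p$, $\sigma_x$, $\sigma_z$ and $\sigma_xX$ are admissible. So is $a^\dagger a$, by subtraction from $H_S$. Rotating $\sigma_xX$ with $a^\dagger a$ and $\sigma_z$ gives $\sigma_y\hat p$, and hence $\sigma_+a+\sigma_-a^\dagger=(\sigma_xX-\sigma_y\hat p)/2$. Keyl \emph{et al.}~\cite{Keyl} proved that the exponentials of this operator, $\sigma_z$, $\sigma_x$ and the identity generate a strongly dense subgroup of the unitary group. Thus $\mathcal R$ is again the full group.

\end{document}
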